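\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\orp}{\textsf{ORP}}
\newcommand{\ewrp}{\textsf{EWRP}}
\newcommand{\tspn}{\textsf{TSPN}}
\newcommand{\gst}{\textsf{GST}}
\newcommand{\NP}{\textsf{NP}}

\begin{document}
\title{The Approximability of Observation Routes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An observation route for $n$ disjoint obstacles in the plane is a tour that avoids their interiors and sees at least one point of each. Dumitrescu and T\'oth approximated the shortest such route within $O(\log n)$ for fat convex polygons, and proved $\Omega(\log n)$-hardness for general convex polygons. We improve both bounds and nearly determine the best ratio in each case.

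\smallskip
(I) For fat convex polygons, the ratio $O(\log n/\log\log n)$ is achievable in polynomial time. We obtain the same ratio for TSP with arbitrary connected polygonal neighborhoods in the plane.

\smallskip
(II) Both problems in (I) are $\NP$-hard to approximate within any constant, the first one already for axis-parallel unit squares. Unless $\NP$ has subexponential-time algorithms, the ratio in (I) is optimal up to a factor $(\log\log\log n)^{O(1)}$, and up to a constant factor if the Sliding Scale Conjecture also holds. These lower bounds extend to external watchman routes.

\smallskip
(III) For general convex polygons, the ratio $O(\log^2 n)$ is achievable. The ratio $O(\log^{2-\eps}n)$ is not, even for axis-parallel rectangles, unless $\NP$ has quasi-polynomial Las Vegas algorithms.
\end{abstract}

\section{Introduction}

A robot that checks whether certain objects are present needs only a glimpse of each. The objects, however, obstruct both its view and its motion. Dumitrescu and T\'oth~\cite{DT23} formalized this task as the Observation Route Problem.

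\begin{quote}
\orp: The input is a family $\F$ of $n$ pairwise disjoint obstacles in the plane. Minimize the length of a closed curve that stays out of their interiors and from which at least one point of every obstacle is visible.
\end{quote}

If every boundary point of every obstacle must be seen, we get the External Watchman Route Problem (\ewrp). If there are no obstacles and the curve must meet $n$ given regions, we get TSP with Neighborhoods (\tspn). We show that the best polynomial-time ratio for \orp\ is essentially $\log n/\log\log n$ when the obstacles are fat and convex, and essentially $\log^2 n$ when they are merely convex.

\paragraph{Related work.}
Dumitrescu and T\'oth~\cite{DT23} gave an $O(\log n)$-approximation for \orp\ with fat convex polygons in a bounding rectangle. For general convex polygons they ruled out the ratio $c\log n$, for some $c>0$, unless $\textsf{P}=\NP$. For squares of two sizes they proved that \orp\ and \ewrp\ are $\NP$-hard. They asked whether either problem has a constant-factor approximation for unit squares, what can be achieved for general convex polygons, and whether \ewrp\ is \textsf{APX}-hard.

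Their algorithm is a reduction to \tspn, a problem introduced by Arkin and Hassin~\cite{AH94}. For connected regions, the ratio $O(\log n)$ goes back to Mata and Mitchell~\cite{MM95}; see also~\cite{EFS09,GL99}. Constant ratios are known if the regions have comparable diameters~\cite{DM03} or are pairwise disjoint~\cite{Mi10}. De Berg et al.~\cite{BGK05} proved \textsf{APX}-hardness, and Safra and Schwartz~\cite{SS05} ruled out ratios below $2$. To our knowledge, $O(\log n)$ and $2-\eps$ were the best bounds for general connected regions. For the related watchman route problem in polygons with holes, Mitchell~\cite{Mi13} gave an $O(\log^2 n)$-approximation.

In Group Steiner Tree (\gst), one seeks a lightest tree in an edge-weighted undirected graph that meets each of $g$ given vertex sets. Garg, Konjevod, and Ravi~\cite{GKR00} gave the first polylogarithmic approximation. Building on work of Hajiaghayi and Yun~\cite{HY26}, Belgi and Nutov~\cite{BN26} recently reached $O(\log^2 g)$. Halperin and Krauthgamer~\cite{HK03} had shown that the exponent $2$ is best possible even on trees.

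\paragraph{Definitions and notations.}
Coordinates are rational, running times refer to the bit size of the input, and logarithms are binary. Under \emph{limited vision}, the tour must stay in a given rectangle $R$ that contains the obstacles; under \emph{unlimited vision}, $R=\RR^2$. The \emph{free space} $X$ is $R$ minus the interiors of the obstacles. A point $p$ \emph{sees} $q$ if the segment $pq$ lies in $X$. The \emph{visibility region} $V(C)$ consists of the points that see some point of the obstacle $C$. A convex polygon is \emph{$\lambda$-fat} if its width is at least $\lambda$ times its diameter.

A \emph{polygonal set} is a nonempty finite union of closed convex polygons, which may be unbounded or degenerate. A \emph{tour} is a closed curve $\gamma$, not necessarily simple, and $|\gamma|$ is its length. A \emph{network} is a connected finite union of segments. Traversing each segment twice turns a network into a tour.

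\subsection{Our results}

All results on \orp\ and \ewrp\ apply to both models of vision. Section~\ref{sec:fat} improves the algorithm of~\cite[Theorem~1]{DT23}.

\begin{theorem}\label{thm:fat}
\orp\ for $n$ disjoint $\lambda$-fat convex polygons has a polynomial-time approximation algorithm with ratio $O(\lambda^{-1}\log n/\log\log n)$.
\end{theorem}

The gain comes from a better algorithm for \tspn.

\begin{theorem}\label{thm:tspn}
For every integer $K\ge2$, \tspn\ for $n$ connected polygonal sets can be approximated within $O(1+\log n/\log K)$ in time $2^{O(K^2)}$ times a polynomial. In particular, the ratio $O(\log n/\log\log n)$ is achievable in polynomial time.
\end{theorem}

Section~\ref{sec:squares} shows that little room is left. We use the following hypothesis, which is implied by the Exponential Time Hypothesis.
\begin{quote}
(H) For some $\eps>0$, 3SAT instances of size $\nu$ cannot be decided in deterministic time $O(2^{\nu^\eps})$.
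\end{quote}

\begin{theorem}\label{thm:lower}
Consider \orp\ or \ewrp\ for $n$ disjoint axis-parallel unit squares, or \tspn\ for $n$ connected polygonal sets.
\begin{enumerate}\itemsep0pt
\item[\rm(i)] The problem is $\NP$-hard to approximate within any constant factor.
\item[\rm(ii)] Under {\rm(H)}, there is a constant $c$ such that no polynomial-time algorithm has ratio
\[ \frac{\log n}{\log\log n\,(\log\log\log n)^{c}}. \]
\item[\rm(iii)] Under {\rm(H)} and the Sliding Scale Conjecture~\cite{BGLR93}, there is a constant $c>0$ such that no polynomial-time algorithm has ratio $c\log n/\log\log n$.
\end{enumerate}
\end{theorem}

Part (i) answers the questions of~\cite{DT23} on unit squares and on \textsf{APX}-hardness. Section~\ref{sec:convex} treats general convex polygons. It shows that the fatness assumption cannot be dropped, even from the $O(\log n)$ bound.

\begin{theorem}\label{thm:convex}
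\orp\ for $n$ disjoint convex polygons has a polynomial-time $O(\log^2 n)$-approximation. For every fixed $\eps>0$, it has no polynomial-time $O(\log^{2-\eps}n)$-approximation, even for axis-parallel rectangles, unless $\NP$ has quasi-polynomial Las Vegas algorithms.
\end{theorem}

The main point of Theorem~\ref{thm:convex} is the lower bound. The upper bound is a discretization followed by the algorithm of~\cite{BN26}.

\section{Preliminaries}\label{sec:prelim}

We take two facts from~\cite[Lemmas 1 and 4]{DT23}. The first is stated there for limited vision, but its proof also applies when $R=\RR^2$.

\begin{lemma}[\cite{DT23}]\label{lem:DT}
{\rm(a)} In a family of disjoint convex polygons, every visibility region is a connected polygonal set, computable in polynomial time.

{\rm(b)} Any two boundary points $p,q$ of a $\lambda$-fat convex polygon are joined by a boundary arc of length at most $(\pi/\lambda)|pq|$.
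\end{lemma}

Suppose that the obstacles are $\lambda$-fat and that a polygonal tour in $R$ meets $X$. To \emph{reroute} the tour, replace each maximal subarc in the interior of an obstacle by the shorter boundary arc with the same ends. The new tour lies in $X$, contains every point of $X$ on the old tour, and is at most $\pi/\lambda$ times as long.

Both of our algorithms need to know the location and scale of a good tour; a localization step also appears in~\cite{Mi13}. Let $X$ be the plane or a free space, and let $V_1,\dots,V_n\subseteq X$ be polygonal sets. Call a curve \emph{feasible} if it lies in $X$ and meets every $V_i$. Fix an arrangement $\A$ of polynomially many lines such that $X$ and each $V_i$ are unions of closed faces (vertices, edges, and cells). We include the coordinate axes, so that every closed face contains a vertex.

\begin{lemma}\label{lem:root}
For every feasible tour $\gamma$, some feasible tour of length at most $3|\gamma|$ passes through a vertex of $\A$.
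\end{lemma}
\begin{proof}
By joining one visit to each $V_i$ with shortest paths in $X$, we may assume that $\gamma$ is polygonal. We may also assume that it avoids all vertices. If it lies in one open cell, then a vertex of that cell belongs to every $V_i$, and we are done.

Otherwise, let $e_1,\dots,e_t$ be the sequence of closed edges visited by $\gamma$. Consecutive edges lie in a common closed face contained in $X$, and every $V_i$ contains some $e_j$. Hence \emph{every} choice of points $p_j\in e_j$ gives a feasible path $p_1\cdots p_t$. The $L_1$-length $f$ of this path is a nonnegative, convex, piecewise linear function on $e_1\times\dots\times e_t$, with minimum at most $\sqrt2|\gamma|$. The minimizers form a nonempty polyhedron that contains no line. Let $(p_1,\dots,p_t)$ be an extreme point of it.

Suppose that no $p_j$ is a vertex of $\A$. Then each $p_j$ can slide both ways along $e_j$. For each $j<t$, require that the coordinates in which $p_j$ and $p_{j+1}$ agree continue to agree. This imposes at most one linear equation on the displacements, because if both coordinates agree then $e_j=e_{j+1}$. These at most $t-1$ homogeneous equations in $t$ unknowns have a nonzero solution. In that direction $f$ is locally affine, and hence locally constant by minimality. This contradicts extremality. So some $p_j$ is a vertex, and doubling the path gives the desired tour.
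\end{proof}

If some vertex lies in every $V_i$, it is an optimal tour. Otherwise, the shortest feasible tour through any given vertex has length between $2^{-b}$ and $2^{b}$, where $b$ is polynomial in the input size. We run our algorithms for every vertex $o$ and every power of two $L$ in this range, and keep the shortest feasible output. For one of these pairs, $L=O(\opt)$ and some feasible tour through $o$ has length at most $L$. After translating and scaling, we may therefore assume:
\begin{equation}\label{eq:norm}
\text{a feasible tour $\gamma$ with $|\gamma|\le1$ passes through the origin, and $\opt=\Omega(1)$.}
\end{equation}

\section{Fat convex polygons}\label{sec:fat}

We first prove Theorem~\ref{thm:tspn}. Regions of comparable diameters can be visited at cost $O(\opt)$, by~\cite{DM03}. We show that this remains possible when the diameters differ by a factor of $K$, because the problem then splits into independent subproblems on $O(K^2)$ grid cells each.

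Let $V_1,\dots,V_n$ be the regions, and assume~\eqref{eq:norm} with $X=\RR^2$. Put $J=\lceil\log n/\log K\rceil$ and $D_j=2K^{-j}$ for $0\le j\le J$. A \emph{$j$-cell} is a closed square of the grid $D_j\mathbb{Z}^2$. For a $j$-cell $Q$, let $3Q$ be the union of $Q$ and its eight neighbors. The \emph{size} of a region is its diameter in the maximum norm. A region is \emph{large} if its size exceeds $D_0$, \emph{small} if its size is at most $D_J$, and of \emph{class $j$} if its size lies in $(D_{j+1},D_j]$, where $0\le j<J$.

\medskip
\noindent{\bf Algorithm 1.}
\begin{itemize}\itemsep1pt
\item[] {\sc Step 1:} Assign each region of class $j$ to a $j$-cell that it meets. Call a cell \emph{active} if it receives a region.
\item[] {\sc Step 2:} For each active $j$-cell $Q$, examine all subsets of the $9K^2$ $(j+1)$-cells in $3Q$. Find a smallest subset $U_Q$ whose union is connected and meets every region assigned to $Q$. Let $\Gamma_Q$ be the union of the boundaries of the cells in $U_Q$.
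\item[] {\sc Step 3:} Let $\Gamma_0$ be the boundary of $[-1,1]^2$. Choose one point on $\Gamma_0$, one on each $\Gamma_Q$, and one in each small region. Compute a minimum spanning tree $T$ of these points, and output the tour obtained by doubling $T\cup\Gamma_0\cup\bigcup_Q\Gamma_Q$.
\end{itemize}

\paragraph{Algorithm analysis.}
A region assigned to $Q$ lies in $3Q$, so $U_Q$ exists. There are at most $n$ active cells, which gives the stated running time. Each $\Gamma_Q$ is connected, so the union in Step~3 is a network.

A connected set that meets a square and is not contained in it meets its boundary. Thus $\Gamma_Q$ meets every region assigned to $Q$. Since $\gamma\subset[-1,1]^2$, the same reasoning shows that $\Gamma_0$ meets every large region. The tree $T$ meets the small regions. Hence the output is feasible.

To bound its length, note that $\gamma$ meets $O(1/D_j)$ $j$-cells, as one sees by cutting it into arcs of length at most $D_j$. Fix a class $j$. If $Q$ is active, then $\gamma$ meets $3Q$, so there are $O(1/D_j)$ active $j$-cells. Let $n_Q$ be the number of $(j+1)$-cells in $3Q$ that meet $\gamma$. We claim that
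\[ |U_Q|\le n_Q+12K. \]
Indeed, these $n_Q$ cells cover $\gamma\cap3Q$, so they meet every region assigned to $Q$. If $\gamma\subseteq3Q$, their union is connected. Otherwise, from any point of $\gamma\cap 3Q$ we can follow $\gamma$ within $3Q$ to the boundary of $3Q$. The union then becomes connected once we add the fewer than $12K$ cells along that boundary.

Each $(j+1)$-cell lies in $3Q$ for nine $j$-cells $Q$, so $\sum_Q n_Q=O(1/D_{j+1})$. Summing over the active $j$-cells gives
\[ \sum_Q|\Gamma_Q|\le 4D_{j+1}\sum_Q(n_Q+12K)=O(1)+O(KD_{j+1}/D_j)=O(1). \]
The $O(1/D_j)$ points chosen for class $j$ are each within $O(D_j)$ of $\gamma$. The points in small regions are within $O(1/n)$ of $\gamma$, and the point on $\Gamma_0$ is within $O(1)$. Joining all chosen points to $\gamma$ gives a connected set of length $O(J+1)$, and $T$ is at most twice as long. The output therefore has length $O(J+1)$. The choice $K=\max\{2,\lfloor\sqrt{\log n}\rfloor\}$ completes the proof of Theorem~\ref{thm:tspn}.

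\paragraph{Proof of Theorem~\ref{thm:fat}.}
We use the reduction of~\cite{DT23}. Every observation route visits all visibility regions, which are connected by Lemma~\ref{lem:DT}(a). Apply Theorem~\ref{thm:tspn} to them. Project the resulting tour onto $R$ by the nearest-point map; this keeps all visits and does not increase the length. Rerouting then gives an observation route and loses a factor of at most $\pi/\lambda$. \qed

\section{Inapproximability for unit squares}\label{sec:squares}

For a hypergraph $H$, let $\tau(H)$ be the minimum size of a \emph{hitting set}, that is, a vertex set meeting every edge. We first construct hypergraphs for which it is hard to tell whether a hitting set needs a tiny or a large fraction of the vertices. We then encode such a hypergraph by connected regions at many scales, and finally realize these regions by visibility.

\subsection{Hitting sets}

A \emph{$q$-CSP} consists of variables over an alphabet $\Sigma$, with $|\Sigma|\ge2$, and $M$ constraints, each on $q$ distinct variables. Its \emph{value} is the largest fraction of the constraints that can be satisfied simultaneously. We assume that each constraint is satisfiable on its own, since otherwise the value is plainly less than $1$.

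Constant gaps of the kind we need follow from Dinur et al.~\cite{DGKR05}. For growing gaps we must keep the number of vertices small, although we can afford many edges. We achieve this by storing lists of symbols as in a Bloom filter~\cite{Bl70}; the set system used is a disperser.

\begin{lemma}\label{lem:hit}
Given a $q$-CSP and an integer $k\ge2$, let $d=\lceil\log|\Sigma|\rceil$ and $B=kd$. In time polynomial in the input size and $(qM2^B)^q$, one can construct a hypergraph $H$ with $N=qMB$ vertices and between $1$ and $M(qM2^B)^q$ edges, all nonempty, such that:
\begin{enumerate}\itemsep0pt
\item[\rm(a)] if the value is $1$, then $\tau(H)\le N/k$;
\item[\rm(b)] if the value is less than $\frac12(B+1)^{-q}$, then $\tau(H)>N/(4q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $T\subseteq[B]=\{1,\dots,B\}$ \emph{light} if $|T|\le B/2$. We first find $d$-element sets $S_a\subseteq[B]$, for $a\in\Sigma$, such that every light set contains $S_a$ for at most $B+1$ symbols $a$.

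Split $[B]$ into $d$ parts of size $k$. By the AM--GM inequality, a random transversal of the parts lies in a given light set with probability at most $2^{-d}$. Choose the sets $S_a$ one at a time among the transversals. Track $\Phi=\sum_{T\text{ light}}2^{c(T)}$, where $c(T)$ counts the choices so far that lie in $T$. Initially $\Phi\le2^B$. By averaging, in each step some transversal multiplies $\Phi$ by at most $1+2^{-d}$, and we find one by exhaustive search. After $|\Sigma|\le2^d$ steps we have $\Phi\le e\,2^B$, so $c(T)\le B+1$ for every light $T$.

A \emph{slot} is an occurrence of a variable in a constraint, so there are $qM$ slots. The vertices of $H$ are the pairs $(z,i)$ with $z$ a slot and $i\in[B]$. Consider a constraint on variables $x_1,\dots,x_q$. Take any slots $z_1,\dots,z_q$ of these respective variables, not necessarily in this constraint. Take any sets $T_1,\dots,T_q\subseteq[B]$ such that no satisfying tuple $(a_1,\dots,a_q)$ has $S_{a_i}\subseteq T_i$ for all $i$. For each such choice, create the edge
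\[ \bigcup_{i=1}^q\ \{z_i\}\times([B]\setminus T_i). \]
It is nonempty because the constraint is satisfiable. Taking all $T_i$ empty always gives an edge.

(a) Given a satisfying assignment, select $\{z\}\times S_a$ for each slot $z$, where $a$ is the value of its variable. These $qMd=N/k$ vertices meet every edge.

(b) Let $W$ be a hitting set with $|W|\le N/(4q)=MB/4$, and put $W_z=\{i:(z,i)\in W\}$. Call the slot $z$ light if $W_z$ is light. At most $M/2$ slots are not light, so at least half of the constraints have only light slots. For each variable $x$ that has a light slot, fix one such slot $z(x)$ and let $L(x)=\{a:S_a\subseteq W_{z(x)}\}$. Then $|L(x)|\le B+1$.

A constraint with only light slots has a satisfying tuple in $L(x_1)\times\dots\times L(x_q)$. Otherwise the choice $z_i=z(x_i)$, $T_i=W_{z_i}$ would give an edge disjoint from $W$. Now assign each variable a uniformly random symbol from its list, or any symbol if the list is empty or undefined. The expected fraction of satisfied constraints is at least $\frac12(B+1)^{-q}$.
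\end{proof}

\subsection{Stars at many scales}

Representing each edge of a graph or hypergraph by a region that reaches out to its vertices is an idea from~\cite{BGK05,SS05}. The difficulty is that the tour pays a fixed cost just to pass by the vertices. We stack copies of the construction at $k$ scales along one base segment, so that this cost is paid only once.

Let $H$ have vertex set $[N]$ and nonempty edges $E_1,\dots,E_m$. Let $k\ge2$ and $h_j=(16N)^{-j}$. For each \emph{level} $j=0,\dots,k-1$, divide $[0,1]$ into \emph{blocks} of length $h_j$. For a block $[a,a+h]$ of level $j$, with $h=h_j$ and $h'=h_{j+1}$, define \emph{centers} and \emph{tips} by
\[ c_i=(a+ih'/m,\ h)\quad(i\in[m]),\qquad t_v=(a+h/2+8vh',\ 4h')\quad(v\in[N]). \]
The block has $m$ \emph{stars}; the $i$th is the union of the \emph{legs} $c_it_v$ with $v\in E_i$. These stars lie in $[a,a+h]\times[4h',h]$, and the direction $w$ of every leg satisfies
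\begin{equation}\label{eq:slope}
1/2\le |w_x/w_y|\le 4/3 .
\end{equation}
Put $R=[-1,2]\times[0,2]$, $\eta=h_k/20$, and $\tau=\tau(H)$.

\begin{lemma}\label{lem:stars}
{\rm(a)} Some network in $R$ of length at most $10+k\tau/(4N)$ contains $\partial R$ and a tip of every star.

{\rm(b)} Every tour that comes within distance $\eta$ of all stars has length at least $k\tau/(32N)$.
\end{lemma}
\begin{proof}
(a) In each block, join the tips of a minimum hitting set to the $x$-axis by vertical segments. This costs $4h'\tau=h\tau/(4N)$ per block, hence $\tau/(4N)$ per level.

(b) Let $\gamma$ be such a tour. It approaches stars in the first and last blocks of level $1$, so its diameter exceeds $1/2$. Thus an open disk of radius $\rho\le1/4$ centered on $\gamma$ contains a part of $\gamma$ of length at least $\rho$.

Associate with each block the open rectangle $Z=(a-h/2,a+3h/2)\times(2h',2h)$. No point lies in more than two of these rectangles, taken over all levels. It therefore suffices to show that $\gamma$ has length at least $\tau h'=\tau h/(16N)$ in $Z$.

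Suppose first that a point of $\gamma$ is within $\eta$ of a point of height greater than $h/2$ on a star of the block. The open disk of radius $h/4\ge\tau h'$ around that point of $\gamma$ lies in $Z$, and we are done.

Otherwise, for each $i$, the tour comes within $\eta$ of the \emph{lower part} ($y\le h/2$) of a leg $c_it_v$ with $v\in E_i$. The vertices $v$ that arise form a hitting set. At any common height, the lower parts of two legs with different tips are horizontally at least $\frac12\cdot8h'-\frac12h'=3.5h'$ apart. By~\eqref{eq:slope}, their Euclidean distance is at least $\frac35\cdot3.5h'=2.1h'$. Since $\eta\le h'/20$, we obtain $\tau$ points of $\gamma$ at mutual distances at least $2h'$. The open disks of radius $h'$ around them are disjoint and lie in $Z$.
\end{proof}

\subsection{Realizing the stars with congruent squares}

We place a small square at each center and confine its view to the star. The squares that do the confining must themselves be cheap to observe.

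\begin{lemma}\label{lem:squares}
In time $(m(16N)^k)^{O(1)}$ one can construct families $\F'\subset\F$ of disjoint congruent axis-parallel squares in $R$ such that $\opt_\orp(\F)$ and $\opt_\ewrp(\F')$ both lie between $k\tau/(32N)$ and $O(1+k\tau/N)$.
\end{lemma}
\begin{proof}
Call the centers and tips \emph{sites}. Their number $s$ is at most $(m+N)(16N)^k$. Let $\mu=h_k/(2m)$. Distinct sites are at least $\mu$ apart. Each leg is also at distance at least $\mu$ from every site other than its ends: this follows from~\eqref{eq:slope} within a level, and from the heights for different levels. For a sufficiently large absolute integer constant $\kappa$, put
\[ r=\mu/(\kappa s),\qquad \sigma=r^2/\kappa. \]
All squares have side $\sigma$. Note that $r/\sigma$ is an integer.

\smallskip\noindent\textbf{Rows.}
A \emph{row} with step $u$ consists of squares centered at $p,\ p+\sigma u,\ p+2\sigma u,\dots,p'$, and its \emph{spine} is the segment $pp'$. Our steps satisfy $\|u\|_\infty>1$, so the squares are disjoint. A line through $z$ with direction $w$ meets the interior of the square centered at $z'$ exactly when $|\det(z'-z,w)|<\frac\sigma2(|w_x|+|w_y|)$. Hence a line that crosses the spine enters the square whose center is nearest to the crossing, provided that
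\begin{equation}\label{eq:block}
|\det(u,w)|<|w_x|+|w_y|.
\end{equation}
A \emph{flat} row has step $(10/9,0)$, and satisfies~\eqref{eq:block} when $|w_x|>|w_y|/9$. A row with step $(2,1/2)$ satisfies~\eqref{eq:block} when $|w_y|\le|w_x|/8$.

\smallskip\noindent\textbf{Construction.}
Each site receives a \emph{cluster} of squares, which we describe in coordinates with the site as origin. A tip receives the flat row with spine $[-5r,5r]\times\{-r\}$. A center $c$ receives:
\begin{itemize}\itemsep0pt
\item a \emph{target} square $Q_c$ centered at $c$;
\item two flat rows with spines $[-10r,10r]\times\{\pm r\}$, from which we delete every square within distance $\sigma$ of a leg of the star of $c$;
\item four \emph{plugs}: the row from $(15r,-3r)$ to $(63r,9r)$ with step $(2,1/2)$, and its rotations about $c$ by multiples of $90^\circ$.
\end{itemize}
This defines $\F$. To obtain $\F'$, omit the upper flat row and the upper plug at every center. Each cluster lies within $65r$ of its site. For large $\kappa$, the squares are disjoint and lie in the interior of $R$, and $65r\le\eta$. There are $O(sr/\sigma)=O(s^2/\mu)$ squares, which gives the time bound.

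\smallskip\noindent\textbf{Lower bound.}
Consider a ray with direction $w$ from a point of $Q_c$. If one of $|w_x|,|w_y|$ is at most $1/8$ of the other, the ray crosses the spine of a plug, and is stopped there by~\eqref{eq:block}. Otherwise it crosses the spine of one of the two flat rows. It is stopped there too, unless it enters a deleted square.

In this last case the ray starts within $\sigma$ of $c$, and passes within $3\sigma$ of a point of some leg $ct$ at distance at least $r/2$ from $c$. Its angle with that leg is therefore $O(\sigma/r)=O(r/\kappa)$. Since $|ct|<2$, it stays within $O(r/\kappa)$ of the line $ct$ until it reaches the height of the row at $t$. By~\eqref{eq:slope}, it crosses the spine of that row and is stopped within $3r$ of $t$.

Consequently $V(Q_c)$ lies in the $\eta$-neighborhood of the star of $c$, and Lemma~\ref{lem:stars}(b) applies to every observation route for $\F$. For $\F'$, apply the same argument to the midpoint of the bottom side of $Q_c$. This point sees only in directions with $w_y\le0$, and for those we did not use the omitted rows.

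\smallskip\noindent\textbf{Upper bound.}
Each tip $t$ of the star of $c$ sees the entire bottom side of $Q_c$. Indeed, the sight lines stay within $\sigma$ of the leg $ct$. They miss the flat rows at $c$ because of the deletion, the plugs by~\eqref{eq:slope}, the row at $t$ because it lies below $t$, and all other clusters by the choice of $\mu$.

Call a boundary point $p$ of a square \emph{exposed} if the rays from $p$ that enter no square of its own cluster have angular measure at least $\theta$. Here $\theta>0$ is a small absolute constant, independent of $\kappa$. The other clusters subtend a total angle of $O(sr/\mu)=O(1/\kappa)<\theta$ at $p$. So every exposed point is visible from $\partial R$. We now identify exposed points.

Call a direction \emph{steep} if $0<|w_x|<|w_y|/100$; these directions form four cones. In a row with step $(10/9,0)$ or $(2,1/2)$, the $x$-projections of the squares are at least $\sigma/9$ apart. From any point on the top, left, or right side of a square in such a row, one upward cone of steep rays avoids the row. From the bottom side, a downward cone does. A steep ray moves less than $2r$ horizontally while it is within $65r$ of the site. This has three consequences.
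\begin{enumerate}\itemsep0pt
\item All boundary points of tip rows and plugs are exposed. For the right plug, note that its spine lies in $x\ge15r$, while the target's center and all other spines lie in $x\le10r$. After a rotation, the same holds for each of the other plugs.
\item The top sides of the upper flat row and the bottom sides of the lower one are exposed, in directions close to $(1,1)$ and $(-1,-1)$, respectively. This is because $|y-x|\le11r$ on these two spines, whereas $|y-x|\ge12r$ on the spines of the plugs.
\item In $\F'$, the top, left, and right sides of the target and of the squares in the lower flat row are exposed, by upward steep rays. From that row the target hides an angle of only $O(\sigma/r)$.
\end{enumerate}
Thus $\partial R$, together with one tip of each star, sees a point of every square of $\F$ and the whole boundary of every square of $\F'$. Double the network of Lemma~\ref{lem:stars}(a) and reroute it. This preserves $\partial R$ and the tips, and yields a route of length $O(1+k\tau/N)$.
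\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
Say that a polynomial-time reduction from 3SAT to $q$-CSP has \emph{error} $\delta$ if satisfiable formulas give value $1$ and unsatisfiable ones give value at most $\delta$. Suppose that
\begin{equation}\label{eq:error}
\delta<\tfrac12(kd+1)^{-q},\qquad\text{where } d=\lceil\log|\Sigma|\rceil.
\end{equation}
Apply Lemma~\ref{lem:hit}. For \tspn, take the stars as regions and use Lemma~\ref{lem:stars}. For \orp\ and \ewrp, use Lemma~\ref{lem:squares}. The optimum is $O(1)$ if the formula is satisfiable, and at least $k/(128q)$ otherwise. This is a gap of $\Omega(k/q)$, and scaling the squares to unit size preserves it.

(i) By the PCP theorem~\cite{ALMSS98} and parallel repetition~\cite{Ra98}, for every fixed $t$ there is a reduction with $q=2$, $d=O(t)$, and $\delta=2^{-\Omega(t)}$. For any fixed $k$, a large constant $t$ satisfies~\eqref{eq:error}, and the whole construction takes polynomial time.

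(ii) and (iii) Let $\nu$ be the size of the formula. Dinur, Harsha, and Kindler~\cite{DHK15} give a reduction with $d=O(\log\nu)$, error $\delta\le\nu^{-\alpha}$ for a constant $\alpha>0$, and $q\le(\log\log\nu)^{O(1)}$. The Sliding Scale Conjecture, in the range of polynomially small error, asserts that the same is possible with $q=O(1)$.

In either case, fix $0<\beta<\min\{\alpha,\eps\}$, with $\eps$ as in (H), and put $k=\lceil\nu^{\beta/q}\rceil$. Then $(kd+1)^q\le\nu^{\beta}(4d)^q=\nu^{\beta+o(1)}$, so~\eqref{eq:error} holds for large $\nu$. Lemma~\ref{lem:hit} gives $\log N=O(\log\nu)$ and $\log m=O(qk\log\nu)$. Hence the construction time, and with it $n$, is at most a number $n^*$ with
\[ \log n^*=Cqk\log\nu=o(\nu^{\eps}) \]
for a constant $C\ge1$. A polynomial-time algorithm whose ratio is smaller than the gap would thus contradict (H). Since $\log\log n^*\ge\log k\ge(\beta/q)\log\nu$, the gap is
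\[ \Omega(k/q)=\Omega\!\left(\frac{\log n^*}{q^3\log\log n^*}\right). \]
The ratios in the theorem are increasing for large $n$. With $q=O(1)$ we therefore obtain (iii). For (ii), note that $\log\log\log n^*\ge\frac12\log\log\nu$ for large $\nu$, so that $q\le(\log\log\log n^*)^{O(1)}$. \qed

\paragraph{Remark.}
Taking $K=\lceil n^{\beta}\rceil$ in Section~\ref{sec:fat} gives a constant ratio for \tspn\ and for fat \orp\ in time $2^{O(n^{2\beta})}$ times a polynomial, for every fixed $\beta>0$. Under (H), therefore, no polynomial-time reduction from 3SAT produces a gap tending to infinity for these two problems. In this sense part (i) is best possible.

\section{Arbitrary convex polygons}\label{sec:convex}

We prove Theorem~\ref{thm:convex} by reducing \orp\ to \gst, and \gst\ on trees to \orp. Both reductions lose only a constant factor.

\subsection{The upper bound}

Belgi and Nutov~\cite[Corollary~2]{BN26} give a deterministic polynomial-time $O(\log^2 g)$-approximation for \gst\ with $g$ groups and a prescribed root, in any undirected graph with nonnegative edge weights. Discretizing a geometric tour problem to \gst\ is a known approach; see, for example,~\cite{DT16}.

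Assume~\eqref{eq:norm} for the free space $X$ and the visibility regions $V_1,\dots,V_n$. Add to $\A$ the lines $x=i/n$ and $y=i/n$ for all integers $|i|\le n$. Form a graph on the vertices of $\A$ in $X$, joining two vertices that see each other by an edge weighted with their $L_1$-distance. The root is the origin, and the $i$th group consists of the vertices in $V_i$.

Take $p_i\in\gamma\cap V_i$. The smallest closed face containing $p_i$ lies in $V_i$ and in a square of side $1/n$. So $p_i$ sees a vertex of the $i$th group at distance at most $\sqrt2/n$. Shortest paths in $X$ between graph vertices bend only at obstacle vertices, and are therefore paths in the graph. It follows that the \gst\ optimum is $O(1)$. Doubling the tree returned by~\cite{BN26} gives an observation route of length $O(\log^2n)$.

\subsection{The lower bound}

Halperin and Krauthgamer~\cite{HK03} proved that, for every fixed $\eps>0$, \gst\ on trees has no polynomial-time $O(\log^{2-\eps}s)$-approximation, where $s$ is the input size, unless $\NP$ has quasi-polynomial Las Vegas algorithms.

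Let $T$ be a tree with edge weights $w$ and nonempty groups $G_1,\dots,G_g$. We may try all roots, attach pendant leaves, and scale the weights. So at the cost of a constant factor, we assume that $T$ is rooted, that the weights are positive integers, and that the groups consist of leaves other than the root. Number the leaves $1,\dots,p$ in depth-first order. The leaves in the subtree of a vertex $v$ then form an interval $[a_v,b_v]$. Let $d(v)$ be the distance from the root to $v$. Let $u_i$ be the lowest common ancestor of leaves $i$ and $i+1$, and let $u_0=u_p$ be the root. Put
\[ \Lambda=w(T)+1,\quad D=100\Lambda(p+g),\quad \omega=\frac1{100D},\quad \xi=\frac1{|V(T)|(p+1)},\quad Y=\frac{\Lambda+g+1}{\xi}. \]
We encode $T$ by nested horizontal channels, and each group by a distant target that can be seen from the channels of its leaves. The anchor in Stage~3 and the compression in Stage~4 follow the Set Cover reduction of~\cite{DT23}.

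\smallskip\noindent\textbf{Stage 1.}
Create the \emph{separators} $W_i=[d(u_i),\Lambda]\times[i+0.4,i+0.6]$ for $0\le i\le p$, and the \emph{stoppers} $B_i=[d(i)-\frac12,d(i)]\times[i-0.2,i+0.2]$ for $1\le i\le p$. Leaf $i$ is represented by the point $t_i=(d(i),i)$ on the right side of $B_i$.

\smallskip\noindent\textbf{Stage 2.}
For each group $G_j$, create a \emph{target} square $Q_j$ of side $\omega$ with lower left corner $c_j=(D+1,j)$. For $i\in G_j$, let $\ell_{ij}$ be the line $t_ic_j$, and let $y_{ij}$ be its height at $x=D$. Remove all the \emph{slits} $|y-y_{ij}|<\omega$ from the rectangle $[D,D+10\omega]\times[-Y,Y]$. The remaining pieces form the \emph{screen}.

The slope of $\ell_{ij}$ is at most $1/(50\Lambda)$ in absolute value. Hence $|y_{ij}-j|\le0.02$, and $\ell_{ij}$ stays within $0.02$ of height $i$ for $0\le x\le\Lambda$. Two such lines through $c_j$ are at least $0.96$ apart at $x=0$, and so at least $0.96/(D+1)>2\omega$ apart at $x=D$. Thus the slits have disjoint closures, and the screen consists of disjoint nondegenerate rectangles.

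\smallskip\noindent\textbf{Stage 3.}
Take the five rectangles $[-1,1]^2$, $[-40,40]\times\pm[10,11]$, and $\pm[20,21]\times[-9,9]$. A ray from the middle square is stopped by one of the last two if its absolute slope is at most $1/3$. Otherwise it is stopped by the time it reaches $|y|=10$. Scale this configuration by $1/160$ and center it at $(-3/4,0)$ to obtain the \emph{anchor}. Every observation route must visit the square $A=[-1,-\frac12]\times[-\frac14,\frac14]$.

\smallskip\noindent\textbf{Stage 4.}
Apply the map $(x,y)\mapsto(x,\xi y)$, which preserves visibility. The result is a family $\F$ of $n=O(pg)$ disjoint axis-parallel rectangles. For limited vision, let $R$ be an axis-parallel rectangle containing $\F$.

\smallskip
Below, coordinates refer to the plane before Stage~4, and lengths are measured after it.

\begin{lemma}\label{lem:slit}
If $i\in G_j$, then $t_i$ sees $Q_j$. Conversely, a point with $x\le\Lambda$ and $|y|<Y$ that sees $Q_j$ lies in $Z_i=[d(i),\Lambda]\times[i-0.1,i+0.1]$ for some $i\in G_j$.
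\end{lemma}
\begin{proof}
By the slope bound, the segment $t_ic_j$ enters no separator or stopper and passes through its slit.

For the converse, let $\ell$ be the line of sight. It passes through the closure of a single slit, so its absolute slope is at most $1/5$. Its height at $x=D$ is then within $1/2$ of $j$. Hence the slit is the one at $y_{ij}$, for some $i\in G_j$. The heights of $\ell$ and $\ell_{ij}$ differ by at most $\omega$ at $x=D$, and by at most $2\omega$ at $x=D+1$. They therefore differ by at most $\omega+3\omega D\le0.04$ for $0\le x\le D$. So $\ell$ stays within $0.06$ of height $i$ for $0\le x\le\Lambda$, and $B_i$ blocks the view from all of its points with $x<d(i)$.
\end{proof}

\begin{lemma}\label{lem:tree}
{\rm(a)} If a subtree $T'$ contains the root and meets all groups, then $\F$ has an observation route of length at most $2w(T')+O(1)$.

{\rm(b)} From any polygonal observation route $\gamma$, one can compute such a subtree with $w(T')\le|\gamma|$.
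\end{lemma}
\begin{proof}
(a) Start with the segment $\{0\}\times[0,p+1]$. It sees every separator and stopper horizontally. Its upper end sees every point $(D,y)$ with $0\le y\le g+1$, along a line passing above $W_p$. It therefore sees every piece of the screen. Add a path of length $O(1)$ in the free part of the halfplane $x\le0$ that starts at the origin and touches the five anchor rectangles.

For each edge $uv$ of $T'$, with $v$ the child, add the segments
\[ [d(u),d(v)]\times\{a_v+0.3\}\qquad\text{and}\qquad\{d(v)\}\times[a_v,b_v+0.3]. \]
The first is clearly in the free space. For the second, note that the separators $W_i$ with $a_v\le i<b_v$ lie in $x\ge d(v)$, as do the stoppers of leaves strictly below $v$. If $v$ is a leaf, its stopper lies in $x\le d(v)$. So the second segment is free as well.

We obtain a network that contains $t_i$ for every leaf $i$ of $T$ in $T'$. It sees all targets by Lemma~\ref{lem:slit}. Outside the anchor path, its horizontal length is at most $w(T')$, and its vertical length is at most $\xi|V(T)|(p+1)=1$. Doubling it gives the route.

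(b) If $|\gamma|\ge\Lambda$, take $T'=T$. Otherwise, since $\gamma$ visits $A$, it stays in the region $x<\Lambda$, $|y|<Y$. Let $T'$ be the union of the paths from the root to the leaves $i$ for which $\gamma$ meets $Z_i$. By Lemma~\ref{lem:slit}, $T'$ meets every group.

For an edge $uv$ of $T'$, with $v$ the child, consider the open rectangle
\[ R_v=(d(u),d(v))\times(a_v-\tfrac12,\,b_v+\tfrac12). \]
These rectangles are pairwise disjoint. Indeed, if one of two vertices is an ancestor of the other then their $x$-ranges are disjoint, and otherwise their $y$-ranges are.

The route meets some $Z_i$ with $a_v\le i\le b_v$, at a point with $x\ge d(v)$. Follow it from there toward $A$ until it first reaches $x=d(u)$. The separators $W_{a_v-1}$ and $W_{b_v}$ both span the range $d(u)\le x\le\Lambda$, so this arc stays between them. It therefore crosses $R_v$ from right to left, and has length at least $w(uv)$ inside $R_v$. Summing over the edges gives $|\gamma|\ge w(T')$.
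\end{proof}

\paragraph{Proof of Theorem~\ref{thm:convex}.}
The upper bound was proved above. For the lower bound, the construction takes polynomial time and the \gst\ optimum is at least $1$. By Lemma~\ref{lem:tree}, a $\rho$-approximation for \orp\ on $\F$ gives an $O(\rho)$-approximation for \gst\ on $T$. Since $n=O(pg)$ is polynomial in the input size, the theorem of~\cite{HK03} excludes $\rho=O(\log^{2-\eps}n)$. \qed

\section{Concluding remarks}

The following questions remain open.
\begin{enumerate}\itemsep1pt
\item Can Theorem~\ref{thm:lower}(iii) be proved without the Sliding Scale Conjecture? Under (H) alone, our bounds for fat polygons differ by a factor $(\log\log\log n)^{O(1)}$.
\item What is the exact ratio for general convex polygons? By Lemma~\ref{lem:tree}, a ratio $o(\log^2n)$ would carry over to \gst\ on trees.
\item Our hard \tspn\ instances consist of stars. Is a constant ratio possible for convex regions that may overlap?
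\item Does \ewrp\ for fat convex polygons admit an $O(\log n/\log\log n)$-approximation?
\end{enumerate}

\end{document}
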